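\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Stabilization in the fragmentation-diffusion equation]{The Fragmentation Equation with Size Diffusion: Criteria for Stabilization and Exact Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-term behavior of the fragmentation equation with size diffusion is studied for an arbitrary locally bounded overall fragmentation rate $a$. Explicit necessary and sufficient conditions are given for the existence of a stationary solution with finite moments of all orders and for exponential convergence to it. Neither condition involves the daughter distribution function. When convergence is slower than exponential, its rate is shown, under mild assumptions, to be that of the Schr\"odinger semigroup generated by $\partial_x^2-a$ on a logarithmic scale. For rates behaving like $x^\gamma$ with $-2<\gamma<0$, this gives a stretched exponential law with an explicit constant. The exponent $\gamma=-2$ is critical: there, both the existence threshold and the algebraic rate of convergence depend on the daughter distribution function.
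\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}\label{Sec1}
%%%%%%%%%%%%%%%%

In \cite{FJMOS,MFJ} the size distribution $\phi=\phi(t,x)\ge0$ of ice crystals is modeled by
\begin{subequations}\label{FD}
\begin{align}
\partial_t\phi-\partial_x^2\phi+a(x)\phi&=\int_x^\infty a(y)b(x,y)\phi(t,y)\ \rd y\,,\qquad (t,x)\in(0,\infty)^2\,,\\
\phi(t,0)&=0\,,\qquad \phi(0,\cdot)=\phi^{in}\,,
\end{align}
\end{subequations}
with overall fragmentation rate $a$ and daughter distribution function $b$. Diffusion carries mass to large sizes and fragmentation brings it back. The purpose of the model is to explain how a fixed size distribution emerges from this competition. The basic questions are thus when this happens, and how fast.

For $a(x)=x$ and $b(x,y)=2/y$, the equation is solved by Airy functions \cite{FJMOS,OFJM}, and stationary solutions for other power laws are constructed in \cite{Lau04}. The most general results are due to Lauren\c{c}ot and Walker \cite{LW22}. For positive $a$ and $b$, they obtain a stationary solution when $\liminf_{x\to\infty}a(x)>0$, and exponential convergence to it when $a(x)\to\infty$. They leave the long-term behavior open when only the first condition holds. To our knowledge, rates vanishing at infinity have not been treated. In \cite{LW21} the same authors show that, for $a(x)=\mathfrak{a}x^\gamma$ with $\gamma\ge0$, the tail of the stationary solution does not depend on $b$ at leading order. We prove here that the same independence holds for the dynamics, and for very general rates: the long-term behavior is governed by the Schr\"odinger operator
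\[
H:=-\partial_x^2+a\quad\text{on }(0,\infty)\,,\qquad\text{with a Dirichlet condition at }x=0\,.
\]

We work under the assumptions which give well-posedness in \cite{LW22}: $a$ and $b$ are nonnegative and measurable, and
\begin{equation}\label{AB}
a\in L_{\infty,loc}([0,\infty))\,,\qquad \int_0^y xb(x,y)\ \rd x=y\quad(y>0)\,,\qquad \delta_2>0\,,
\end{equation}
where
\[
\delta_m:=\inf_{y>0}\left\{1-\frac1{y^m}\int_0^y x^mb(x,y)\ \rd x\right\}\,,\qquad m>1\,.
\]
Set $X_m:=L_1((0,\infty),x^m\rd x)$, $X_{1,m}:=X_1\cap X_m$, and $M_1(g):=\int_0^\infty xg(x)\,\rd x$. By \cite[Theorem~1.1]{LW22}, \eqref{FD} generates a positive analytic semigroup $U(t)$ on $X_{1,m}$ for each $m>1$, and this semigroup preserves $M_1$. It therefore extends to a contraction semigroup on $X_1$. A \emph{stationary solution} is a nonnegative $f\in X_1$ with $M_1(f)=1$ and $U(t)f=f$ for all $t\ge0$. An initial value $\phi^{in}\in X_1$ is \emph{localized} if it is nonnegative, has bounded support, and satisfies $M_1(\phi^{in})=1$.

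The criteria are expressed through the length
\begin{equation}\label{ell}
\ell(x):=\inf\left\{l>0\ :\ l\int_x^{x+l}a(y)\ \rd y\ge1\right\}\in(0,\infty]\,,\qquad x>0\,.
\end{equation}
It measures how far a particle of size $x$ diffuses before it breaks. For slowly varying rates, $\ell$ is close to $a^{-1/2}$.

\begin{theorem}\label{Thm1}
Assume \eqref{AB}. There is at most one stationary solution $f$. If it exists, then $U(t)g\to M_1(g)f$ in $X_1$ as $t\to\infty$ for all $g\in X_1$. Moreover:
\begin{itemize}
\item[(a)] {\bf Existence:} There is a stationary solution lying in $X_m$ for all $m\ge1$ if and only if
\begin{equation}\label{Ex}
\lim_{R\to\infty}\frac1{\ln R}\int_1^R\frac{\rd x}{\ell(x)}=\infty\,.
\end{equation}
\item[(b)] {\bf Exponential convergence:} The following statements are equivalent.
\begin{itemize}
\item[(i)] $\ell$ is bounded; that is, $\inf_{x>0}\int_x^{x+l}a(y)\,\rd y>0$ for some $l>0$.
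\item[(ii)] There is a stationary solution $f$ and, for each $m>1$, there are $C_m,\omega_m>0$ such that
\[
\|U(t)g-M_1(g)f\|_{X_{1,m}}\le C_me^{-\omega_mt}\|g\|_{X_{1,m}}\,,\qquad t\ge0\,,\ g\in X_{1,m}\,.
\]
\item[(iii)] For some localized $\phi^{in}$, the solution $U(t)\phi^{in}$ converges exponentially fast in $X_1$.
\end{itemize}
\end{itemize}
\end{theorem}

Part (b) settles the case left open in \cite{LW22}. It also allows $a$ to vanish on most of $(0,\infty)$, and requires no positivity of $b$.

We next identify the rate of convergence when it is not exponential. For a localized $\phi^{in}$, put
\[
d(t):=\|U(t)\phi^{in}-f\|_{X_1}\,,\qquad S(t):=M_1\big(e^{-tH}\phi^{in}\big)\,.
\]
Thus $S(t)$ is the mass which has never fragmented up to time $t$. Let $E_R$ be the lowest Dirichlet eigenvalue of $H$ on $(0,R)$, and let $\psi_R$ be its eigenfunction with $\psi_R'(0)=1$. We define
\begin{equation}\label{Lam}
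\Lambda(t):=\inf_{R>0}\big\{tE_R+\ln\Psi_R\big\}\,,\qquad \Psi_R:=\sup_{0<x<R}\frac{\psi_R(x)}{x}\ge1\,.
\end{equation}
Neither $S$ nor $\Lambda$ depends on $b$.

\begin{theorem}\label{Thm2}
Assume \eqref{AB} and that
\begin{equation}\label{Sub}
\ell\ \text{ is unbounded}\,,\qquad \lim_{x\to\infty}\frac{\ell(x)}x=0\,.
\end{equation}
Then a stationary solution exists, $\Lambda(t)/t\to0$, and $\Lambda(t)/\ln t\to\infty$ as $t\to\infty$. For every localized $\phi^{in}$ the following holds.
\begin{itemize}
\item[(a)] {\bf Order of the rate:} $-\ln S(t)\sim\Lambda(t)$ as $t\to\infty$, and
\begin{equation}\label{linf}
0<\liminf_{t\to\infty}\frac{-\ln d(t)}{\Lambda(t)}\le1\,.
\end{equation}
\item[(b)] {\bf Exact rate:} If $\delta_m\to1$ as $m\to\infty$, then the lower limit in \eqref{linf} equals $1$. If, in addition,
\begin{equation}\label{dbl}
\limsup_{t\to\infty}\frac{\Lambda(2t)}{\Lambda(t)}<2\,,
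\end{equation}
then $\ln d(t)\sim\ln S(t)$ as $t\to\infty$.
\end{itemize}
\end{theorem}

On a logarithmic scale, the distance to equilibrium is thus the mass that has not yet broken. No regularity or monotonicity of $a$ is needed. We do not know whether \eqref{dbl} can be dropped from the last assertion.

The condition $\delta_m\to1$ and the requirements on $b$ in \eqref{AB} hold for every self-similar daughter distribution function
\begin{equation}\label{SS}
b(x,y)=\frac1yh\left(\frac xy\right)\,,\qquad h\ge0\,,\qquad \int_0^1zh(z)\ \rd z=1\,,
\end{equation}
since then $\delta_m=1-\int_0^1z^mh(z)\,\rd z$. For such $b$ and rates of power type, we obtain the following classification.

\begin{corollary}\label{Cor3}
Assume \eqref{AB}, \eqref{SS}, and $a(x)\sim\mathfrak{a}x^\gamma$ as $x\to\infty$, with $\mathfrak{a}>0$ and $\gamma\in\mathbb{R}$. Let $\phi^{in}$ be localized.
\begin{itemize}
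\item[(a)] If $\gamma\ge0$, then convergence is exponential in $X_{1,m}$ for all $m>1$.
\item[(b)] If $-2<\gamma<0$, then, as $t\to\infty$,
\[
-\ln d(t)\sim\frac{2-\gamma}{2+\gamma}\left(\frac{\sqrt\pi\,\Gamma(\frac1{|\gamma|}+\frac12)}{2\,\Gamma(\frac1{|\gamma|})}\right)^{\frac{2|\gamma|}{2-\gamma}}\mathfrak{a}^{\frac2{2-\gamma}}\ t^{\frac{2+\gamma}{2-\gamma}}\,.
\]
\item[(c)] If $\gamma=-2$ and $\mathfrak{a}\delta_3>6$, then a stationary solution exists and $d(t)=t^{1-q_*/2+o(1)}$, where $q_*>2$ is the positive root of $q(q+1)=\mathfrak{a}\delta_{q+1}$.
\item[(d)] If $\gamma<-2$, or if $\gamma=-2$ and $\mathfrak{a}\delta_3<6$, then there is no stationary solution.
\end{itemize}
\end{corollary}

For instance, $a(x)\sim1/x$ gives $-\ln d(t)\sim3(\pi/4)^{2/3}t^{1/3}$ for every $h$. Parts (c) and (d) show that the mere existence of a stationary solution cannot be characterized by $a$ alone. They also show that the second condition in \eqref{Sub} cannot be omitted.

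The proofs follow a tagged unit of mass. Its size is a three-dimensional Bessel process with downward jumps, which regenerates when it crosses a level upwards. The absence of upward jumps is used in this way for growth-fragmentation equations in \cite{BW18}, and Harris' theorem is applied to those equations in \cite{CGY21}. The length $\ell$ is a one-sided version of Otelbaev's function \cite{MO88}. The condition in Theorem~\ref{Thm1}~(b)(i) is the known criterion for exponential stability of $e^{-tH}$, see \cite{AB93}, and stretched exponential decay of $e^{-tH}$ for slowly decreasing potentials goes back to \cite{Yaf82}. The main task here is to transfer such information to the nonlocal, non-self-adjoint problem \eqref{FD}, with no pointwise control of $a$ and no loss in the exponent. General subgeometric theorems such as \cite{DFG09} turn a Lyapunov function into an upper bound on $d$. We need in addition a family of Lyapunov functions adapted to the spectrum of $H$, and a matching lower bound.

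Section~\ref{Sec2} introduces the tagged particle and collects estimates on $H$. Section~\ref{Sec3} deals with stationary solutions and proves Theorem~\ref{Thm1}~(a). Section~\ref{Sec4} proves Theorem~\ref{Thm1}~(b) and contains the inequality behind the lower bounds in both theorems. Theorem~\ref{Thm2} is proved in Section~\ref{Sec5} and Corollary~\ref{Cor3} in Section~\ref{Sec6}.

%%%%%%%%%%%%%%%%
\section{Preliminary Results}\label{Sec2}
%%%%%%%%%%%%%%%%

{\bf General assumption:} From now on, \eqref{AB} is in force. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{The Tagged Particle}

By \eqref{AB}, $\kappa(y,\rd x):=y^{-1}xb(x,y)\,\rd x$ is a probability measure on $(0,y)$, and
\begin{equation}\label{kq}
\int_0^y\left(\frac xy\right)^q\kappa(y,\rd x)\le1-\delta_{q+1}<1\,,\qquad q>0\,.
\end{equation}
The strict inequality follows from $\delta_2>0$, using Jensen's inequality when $q<1$.

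Let $\beta$ solve $\rd\beta=\sqrt2\,\rd B+2\,\rd t/\beta$, where $B$ is a Brownian motion. Thus $\beta$ is distributed as the modulus of a Brownian motion in $\mathbb{R}^3$ with generator $\Delta$. Let $Y$ start from the same point and follow the same equation, except that it jumps at rate $a(Y)$, from $y$ to a point with law $\kappa(y,\cdot)$. Pathwise comparison gives $0<Y\le\beta$, so that the jumps do not accumulate. The generator of $Y$ is
\[
\G V(x)=\frac{(xV)''(x)}x+a(x)\int_0^x\big[V(z)-V(x)\big]\ \kappa(x,\rd z)\,.
\]
We write $P_t$ for its transition semigroup and set
\[
T_R:=\inf\{t\ge0\ :\ Y_t\ge R\}\,,\qquad \tau_r:=\inf\{t\ge0\ :\ Y_t\le r\}\,.
\]
There are no upward jumps, so $Y_{T_R}=R$ if $Y_0\le R$. We use Dynkin's formula up to $\tau_r\wedge T_R$ for functions that are bounded on $(0,R]$ and have a bounded second derivative on $(r,R)$. Inequalities for $\G V$ are meant almost everywhere.

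\begin{lemma}\label{Lem21}
If $Y_0$ has law $\nu=x\phi^{in}(x)\,\rd x$, then $Y_t$ has law $x\,(U(t)\phi^{in})(x)\,\rd x$. Moreover,
\[
S(t)=\E_\nu\Big[e^{-\int_0^ta(\beta_s)\rd s}\Big]\,.
\]
\end{lemma}

\begin{proof}
By the Feynman--Kac formula, $x\,e^{-tH}\phi^{in}$ is the density of $Y_t$ on the event that no jump has occurred. This gives the formula for $S$. Next, let $\phi^{in}$ be nonnegative and in the domain of the generator of $U$ in $X_{1,2}$. We iterate Duhamel's formula for $U$, viewed as a perturbation of $e^{-tH}$ by the gain term in \eqref{FD}. The $n$-th iterate, multiplied by $x$, is the density of $Y_t$ on the event of exactly $n$ jumps, and all remainders are nonnegative. Hence $x\,U(t)\phi^{in}$ dominates the density of $Y_t$. Both have integral one, so they coincide. A density argument completes the proof.
\end{proof}

Stationary solutions $f$ thus correspond to invariant probability measures $\mu=xf(x)\,\rd x$ of $Y$, and $d(t)$ is the total variation norm of $\nu P_t-\mu$.

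\begin{lemma}\label{Lem22}
Let $R>r\ge1$.
\begin{itemize}
\item[(a)] There is $c_R>0$ such that $\sup_{x\le R}\E_x[e^{c_RT_R}]<\infty$ and $P_1(x,\cdot)\ge c_R\mathbf{1}_{(1/2,1)}(y)\,\rd y$ for $x\le R$. The law of $T_R$ is absolutely continuous when $Y_0<R$.
\item[(b)] For all $x>0$, $\E_x\int_0^{\tau_r}\mathbf{1}_{\{Y_t\le R\}}\,\rd t\le R^3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $a$ is bounded on $(0,R+1)$, a path of $\beta$ staying in this interval during a unit of time suffers no jump with probability bounded below. This gives the minorization. It also gives $\inf_{x\le R}\PP_x(T_R\le1)>0$, hence the exponential moment. Absolute continuity follows from that of the hitting times of $\beta$, by conditioning on the position at the $n$-th jump for each $n\ge0$.

(b) The function $V(x):=\int_r^{\max\{x,r\}}(R^3-y^3)_+/(3y^2)\,\rd y$ is non-decreasing with values in $[0,R^3]$. Jumps decrease $V$, so $\G V\le-\mathbf{1}_{(r,R)}$ on $(r,\infty)$. We conclude by Dynkin's formula.
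\end{proof}

\subsection{The Schr\"odinger Operator}

When $\ell(x)$ is finite, we have $\ell(x)\int_x^{x+\ell(x)}a=1$. For any finite $l\le\ell(x)$, testing with a half sine wave on $(x,x+l)$ gives $E_{x+l}\le(\pi^2+2)/l^2$. Since $R\mapsto E_R$ is non-increasing,
\begin{equation}\label{E0}
\ell\ \text{ unbounded}\quad\Longrightarrow\quad\lim_{R\to\infty}E_R=0\,.
\end{equation}
Also, $x\ge\psi_R(x)/\Psi_R$ and $e^{-tH}\psi_R\ge e^{-tE_R}\psi_R$, where $\psi_R$ is extended by zero. The symmetry of $e^{-tH}$ then yields
\begin{equation}\label{Slow}
S(t)\ge\frac{e^{-tE_R}}{\Psi_R}\int_0^R\psi_R(x)\phi^{in}(x)\ \rd x\,,\qquad t\ge0\,,\ R>0\,.
\end{equation}

\begin{lemma}\label{Lem23}
Let $g$ be positive, bounded, and non-increasing on a bounded interval $I\subset(0,\infty)$. Let $\chi_0$ solve $-\chi_0''+a\chi_0=g$ in $I$ with zero boundary values. Then $0\le\chi_0\le4\sup_I(g\ell^2)$.
\end{lemma}

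\begin{proof}
Nonnegativity follows from the maximum principle. Let $\chi_0$ attain its maximum $M$ at $x_0$, and put $l:=\ell(x_0)$ and $g_0:=g(x_0)$. We may assume that $M>2g_0l^2$. Since $\chi_0'(x_0)=0$ and $\chi_0''\ge-g_0$ to the right of $x_0$, we have $\chi_0\ge M-2g_0l^2>0$ on $[x_0,x_0+2l]$, and this interval lies in $I$. By Taylor's formula,
\[
M\ge\chi_0(x_0+2l)\ge M+(M-2g_0l^2)\,l\int_{x_0}^{x_0+l}a(y)\ \rd y-2g_0l^2=2M-4g_0l^2\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem24}
Assume $E_R\le1$. On $(0,E_R^{-1/2}]$, the function $\psi_R$ is increasing and satisfies $\psi_R(x)\ge x/2$. Moreover, $\Psi_R\le4\max_{[0,R-1]}\psi_R$.
\end{lemma}

\begin{proof}
Put $k:=\sqrt{E_R}\ge\pi/R$. By Sturm's comparison, $k\psi_R(x)/\sin(kx)$ is non-decreasing on $(0,\pi/k)$, and it tends to $1$ at zero. This gives the first assertion. It also gives $\psi_R(x)/x\le2\psi_R(1)$ for $x\le1$, whence $\Psi_R\le2\|\psi_R\|_\infty$. Finally, $\psi_R''\ge-\|\psi_R\|_\infty$ and $\psi_R(R)=0$ imply that $\psi_R\le\psi_R(R-1)+\|\psi_R\|_\infty/8$ on $[R-1,R]$.
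\end{proof}

Solutions to $H\psi=\lambda\psi$ with $\lambda>0$ need not be monotone, so a downward jump may increase them. The next lemma limits this increase uniformly in $a$ and $R$. It uses Agmon's weighted energy estimate \cite{Agm82}; see \cite[Chapter~3]{Szn98} for related bounds.

\begin{lemma}\label{Lem25}
Let $\varepsilon\in(0,1)$, $R>0$, $\lambda:=(1-\varepsilon)E_R$, and $K_\varepsilon:=1+3\varepsilon^{-5/4}$.
\begin{itemize}
\item[(a)] There is a function $w$ with $1\le w\le K_\varepsilon$ and $w''\le(a-\lambda)w$ on $(0,R)$.
\item[(b)] The solution to $\psi''=(a-\lambda)\psi$, $\psi(0)=0$, $\psi'(0)=1$, satisfies $\psi\ge\psi_R$ on $[0,R]$, and $\psi(y)\le K_\varepsilon\psi(x)$ for $0\le y\le x\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\lambda<E_R$, the problem $-w_0''+(a-\lambda)w_0=\lambda$, $w_0(0)=w_0(R)=0$, has a nonnegative solution. Fix $x_0\in(0,R)$ and set
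\[
k:=\sqrt{\varepsilon E_R/2}\,,\qquad \omega(x):=e^{-k|x-x_0|}\,,\qquad u:=\omega w_0\,,\qquad Q:=\int_0^R\big(|u'|^2+au^2\big)\,\rd x\,.
\]
Testing the equation with $\omega^2w_0$ gives $Q-(\lambda+k^2)\|u\|_2^2=\lambda\int\omega u$. As $E_R\|u\|_2^2\le Q$ and $\|\omega\|_2^2\le1/k$, we obtain $\varepsilon Q/2\le(E_RQ/k)^{1/2}$. Therefore
\[
w_0(x_0)^2\le\|u\|_2\|u'\|_2\le\frac Q{\sqrt{E_R}}\le4\sqrt2\,\varepsilon^{-5/2}\,.
\]
The function $w:=1+w_0$ solves $-w''+(a-\lambda)w=a\ge0$, which proves (a).

Next, $\psi>0$ on $(0,R]$ because $\lambda<E_R$. The identities
\[
(\psi'w-\psi w')'=a\psi\,,\qquad(\psi'\psi_R-\psi\psi_R')'=(E_R-\lambda)\psi\psi_R
\]
show that $\psi/w$ and $\psi/\psi_R$ are non-decreasing, and (b) follows.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Stationary Solutions}\label{Sec3}
%%%%%%%%%%%%%%%%

\subsection{Regeneration}

Fix $r\ge1$ and let $\zeta$ be the first time after $\tau_r$ at which $Y$ reaches $r+1$. Restarting at $\zeta$ and repeating cuts the path into cycles, which are independent and identically distributed after the first one. By Lemma~\ref{Lem22}~(a), the law of $\zeta$ is absolutely continuous on $\{\zeta<\infty\}$, and $\mathfrak{m}:=\E_{r+1}[\zeta]$ is finite if and only if $\E_{r+1}[\tau_r]$ is.

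\begin{proposition}\label{Prop31}
A stationary solution exists if and only if $\E_{r+1}[\tau_r]<\infty$. It is then unique, it attracts all solutions as stated in Theorem~\ref{Thm1}, and $\mu=xf(x)\,\rd x$ is given by
\begin{equation}\label{mu}
\mu=\frac1{\mathfrak{m}}\int_0^\infty Q_t\ \rd t\,,\qquad Q_t:=\PP_{r+1}(Y_t\in\cdot\,,\ \zeta>t)\,.
\end{equation}
\end{proposition}

\begin{proof}
Assume $\mathfrak{m}<\infty$. Starting from $r+1$, the process reaches any given point of $(r+1,\infty)$ before $\tau_r$ with positive probability. Starting from $(r,r+1)$, it either reaches $r+1$ or enters $(0,r]$. Hence $\zeta<\infty$ almost surely from every starting point. A regenerative process with finite delay, and with an absolutely continuous cycle length of finite mean, converges in total variation to \eqref{mu}, see \cite[Section~VI.1]{Asm03}. The limit is absolutely continuous and invariant. Uniqueness and the convergence for signed data follow.

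Assume $\mathfrak{m}=\infty$, and let $N_t$ be the number of regenerations up to time $t$. By Lemma~\ref{Lem22}, the expected time spent in $(0,R]$ before $\zeta$ is bounded uniformly in the starting point. For any initial law, the elementary renewal theorem then gives
\[
\int_0^t\PP(Y_s\le R)\ \rd s\le C(R)\big(1+\E[N_t]\big)=o(t)\,.
\]
This excludes an invariant probability measure.
\end{proof}

\subsection{The Existence Criterion}

\begin{proof}[Proof of Theorem~\ref{Thm1}~(a)]
{\bf Step~1: Necessity.} A stationary solution $f\in X_{1,2}$ lies in the domain of the generator. Hence $f''\le af$, and $f>0$ by the strong maximum principle. Fix $x>0$ and a finite $l\le\ell(x)$, and let $u(y):=1-(y-x)/l$. Integration by parts gives
\[
-\frac{f'(x)}{f(x)}+\int_x^{x+l}\Big(u'-u\frac{f'}f\Big)^2\rd y=\int_x^{x+l}\Big(|u'|^2+\frac{f''}fu^2\Big)\rd y\le\frac2l\,.
\]
Thus $-f'/f\le2/\ell$, and $f(x)\ge f(1)\exp(-2\int_1^R\rd y/\ell)$ for $1\le x\le R$. If all moments of $f$ are finite, then $\int_{R-1}^Rf$ decays faster than any power of $R$, and \eqref{Ex} follows.

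\medskip

{\bf Step~2: A superharmonic function.} Assume \eqref{Ex}. Then $a$ has unbounded support and $\ell$ is finite everywhere. Put $\delta:=\delta_2/2$ and $\sigma:=1-\delta$. Markov's inequality and \eqref{kq} give $\kappa(y,(0,\sigma y])\ge\delta$. Define a continuous function $V$ by $V=0$ on $(0,1]$, $V'(1+)=1$, and the delay equation
\[
(x^2V')'=\delta x^2a(x)\big[V(x)-V(\sigma x)\big]\,,\qquad x>1\,.
\]
Both $V$ and $x^2V'$ are non-decreasing. Consequently $\G V\le0$ on $(1,\infty)$, and
\begin{equation}\label{hit}
\PP_2(T_R<\tau_1)\le\frac{V(2)}{V(R)}\,,\qquad R\ge2\,.
\end{equation}

\medskip

{\bf Step~3: Growth of $V$.} Let $f_0$ be a positive, non-increasing, convex solution to $f_0''=\delta af_0$, see \cite[Section~XI.6]{Har02}. For $x>0$,
\[
-f_0(x)f_0'(x)\ge\int_x^{x+\ell(x)}\big(|f_0'|^2+\delta af_0^2\big)\ \rd y\ge\frac{\delta f_0(x)^2}{4\ell(x)}\,.
\]
Indeed, either $f_0\ge f_0(x)/2$ on the whole interval and the second term suffices, or $f_0$ drops by $f_0(x)/2$ and the first one does. By \eqref{Ex}, $f_0$ decays faster than any power.

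Set $R_k:=\sigma^{-k/2}$ and $g:=f_0/x$, so that $(x^2g')'=\delta x^2ag$ and $g'<0$. For $k\ge0$ and $x\in[R_k,R_{k+1}]$, define
\[
V_k:=V-V(R_{k-1})\,,\qquad W_k:=x^2(V_k'g-V_kg')\,.
\]
Since $\sigma x\le R_{k-1}$, we have $(x^2V_k')'\ge\delta x^2aV_k$. Thus $W_k$ is non-decreasing on $[R_k,R_{k+1}]$. The monotonicity of $x^2V'$ gives
\[
V(R_{k+1})-V(R_k)\ge\sqrt\sigma\,\big[V(R_k)-V(R_{k-1})\big]\,.
\]
Hence $V_{k+1}\ge(\sqrt\sigma/2)V_k$ at $R_{k+1}$, and the same inequality holds for $W_{k+1}$ and $W_k$ there. As $W_0(1)>0$, we conclude that $W_k(x)\ge cx^{-C}$ on $[R_k,R_{k+1}]$, uniformly in $k$.

On the other hand, $x^2V'(x)\le2xV(2x)$ and $x|f_0'(x)|\le2f_0(x/2)$, so that $W_k(x)\le5V(2x)f_0(x/2)$. It follows that $V$ grows faster than any power.

\medskip

{\bf Step~4: Moments.} For $q\ge0$, Lemma~\ref{Lem22}~(b), \eqref{hit}, and the strong Markov property give
\[
\E_2\int_0^{\tau_1}Y_t^q\ \rd t\le C+C\sum_{k\ge1}\frac{2^{k(q+3)}}{V(2^k)}<\infty\,.
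\]
By Proposition~\ref{Prop31} with $r=1$, a stationary solution exists, and \eqref{mu} shows that all its moments are finite.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Exponential Convergence}\label{Sec4}
%%%%%%%%%%%%%%%%

We begin with an inequality which converts decay of $d$ into decay of $S$. It applies to each localized initial value, and so rules out accidental cancellations.

\begin{proposition}\label{Prop41}
Assume that a stationary solution exists. Let $\phi^{in}$ be localized and $\varepsilon\in(0,1]$. There are $c_\varepsilon,C_\varepsilon>0$ such that, for all $T\ge1$ and $\sigma>0$,
\[
\sigma\left(1+\int_0^Te^{\sigma t}d(t)\ \rd t\right)\le c_\varepsilon\quad\Longrightarrow\quad S(T)^{1+\varepsilon}\le C_\varepsilon e^{-\sigma T}\,.
\]
\end{proposition}

\begin{proof}
Choose $r\ge1$ such that $\nu=x\phi^{in}\rd x$ is carried by $(0,r]$. Set $\varepsilon_0:=\varepsilon/r^2$, $W:=\varepsilon_0\mathbf{1}_{(0,r]}$, and
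\[
g_t(x):=\E_x\Big[e^{-\int_0^tW(Y_s)\rd s}\Big]\,,\qquad G(t):=g_t(r)\,,\qquad\bar G(t):=\mu(g_t)\,.
\]
For $x\le r$, the strong Markov property at $T_r$ gives
\[
g_t(x)=\E_x\big[e^{-\varepsilon_0(T_r\wedge t)}G((t-T_r)_+)\big]\,.
\]
The function $G$ is non-increasing and satisfies $G(t)\ge e^{-\varepsilon_0s}G(t-s)$ for $0\le s\le t$. With Lemma~\ref{Lem22}~(a), we deduce that
\begin{equation}\label{Har}
cG(t)\le g_t(x)\le G(t)\,,\qquad x\le r\,,\ t\ge0\,.
\end{equation}

Next, Duhamel's formula reads $1=g_t+\int_0^tP_s(Wg_{t-s})\,\rd s$. We integrate it against $\mu$ and against $\nu-\mu$. Since $\mu((0,r])>0$, \eqref{Har} yields $c_1\in(0,1]$ such that
\[
-\bar G'(t)=\mu(Wg_t)\ge c_1G(t)\,,\qquad\bar G(t)\le G(t)+\int_0^td(s)G(t-s)\ \rd s\,.
\]
Put $D:=1+\int_0^Te^{\sigma t}d(t)\,\rd t$ and $J:=\int_0^Te^{\sigma t}G(t)\,\rd t$. An integration by parts and the two inequalities above give
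\[
c_1J\le1+\sigma\int_0^Te^{\sigma t}\bar G(t)\ \rd t\le1+\sigma DJ\,.
\]
If $\sigma D\le c_1/2$, then $J\le2/c_1$ and $\sigma\le1$. Hence $G(T)\le Ce^{-\sigma T}$.

It remains to compare $G$ with $S$. The expected total time spent by $\beta$ in $(0,r]$ is at most $r^2/2$, so Khas'minskii's lemma gives $\E_\nu\exp(\varepsilon^{-1}\int_0^\infty W(\beta_s)\rd s)\le2$. By H\"older's inequality and Lemma~\ref{Lem21},
\[
S(T)^{1+\varepsilon}\le2^\varepsilon\,\E_\nu\Big[e^{-\int_0^T(a+W)(\beta_s)\rd s}\Big]\le2\nu(g_T)\le2G(T)\,,
\]
where the second inequality retains only the paths of $Y$ without jumps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}~(b)]
Clearly, (ii) implies (iii).

Assume (iii). The limit is a stationary solution. Proposition~\ref{Prop41} with $\varepsilon=1$ applies to a fixed small $\sigma>0$ and all $T\ge1$, so that $S(T)\le Ce^{-\sigma T/2}$. By \eqref{Slow}, $E_R\ge\sigma/2$ for all large $R$. Then (i) follows from \eqref{E0}.

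Assume (i), and let $q:=m-1>0$ and $\delta:=\delta_m$. Applying Lemma~\ref{Lem23} on $(0,R)$ and letting $R\to\infty$ gives a solution to $-\chi_0''+a\chi_0=1$ with $0\le\chi_0\le M:=4\sup\ell^2$. As $\chi_0''\ge-1$, the derivative $\chi_0'$ is bounded on $[1,\infty)$. Put $\theta:=\delta/(4M)$ and
\[
V(x):=x^q\big(1+\theta\chi_0(x)\big)\,,\qquad x\ge1\,.
\]
We extend $V$ to $(0,1)$ as a positive $C^{1,1}$ function which is constant near zero. By \eqref{kq}, for $x>1$,
\[
\frac{\G V(x)}{x^q}\le\theta Ma(x)-\theta+\frac Cx+a(x)\left[(1+\theta M)(1-\delta)-1+\frac C{x^q}\right]\,.
\]
The total coefficient of $a(x)$ is at most $-\delta/2+Cx^{-q}$. Hence $\G V\le-\theta x^q/2$ for large $x$. Since $\G V$ is bounded on bounded sets, $\G V\le-cV+C$ on $(0,\infty)$, and so $P_tV\le e^{-ct}V+C$.

By Lemma~\ref{Lem22}~(a), $P_1$ satisfies a minorization condition on each sublevel set of $V$. Under these two conditions, Harris' theorem \cite{HM11} gives a unique invariant probability measure and geometric convergence to it in the total variation norm with weight $1+V$. This weight is comparable to $1+x^{m-1}$, so (ii) follows from Lemma~\ref{Lem21}.
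\end{proof}

%%%%%%%%%%%%%%%%
\section{Subexponential Convergence}\label{Sec5}
%%%%%%%%%%%%%%%%

In this section we assume \eqref{Sub}. Then \eqref{Ex} holds and a stationary solution exists.

\begin{lemma}\label{Lem51}
The function $\Lambda$ is nonnegative, non-decreasing, and concave. It satisfies $\Lambda(t)/t\to0$ and $\Lambda(t)/\ln t\to\infty$. If $\phi^{in}$ is localized, then $S(t)\ge e^{-\Lambda(t)}/2$ for large $t$.
\end{lemma}

\begin{proof}
The first properties are clear from \eqref{Lam}, and $\Lambda(t)/t\to\inf_RE_R=0$ by \eqref{E0}. In particular, for any $R_0$, the infimum in \eqref{Lam} may be restricted to $R\ge R_0$ when $t$ is large. If $R_0$ is large enough, Lemma~\ref{Lem24} gives $\psi_R(x)\ge x/2$ on the support of $\phi^{in}$. The bound on $S$ then follows from \eqref{Slow}.

Let $\varrho:=t^{1/4}\ge2$. If $E_R>\varrho^{-2}$, then $tE_R\ge\sqrt t$. Otherwise, $\psi_R$ is increasing on $(0,\varrho]$ and $\psi_R(1)\ge1/2$. For $x\le\varrho/2$ with $\ell(x)\le x/2$, Taylor's formula gives
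\[
\psi_R(2x)\ge\frac x2\psi_R(x)\int_x^{3x/2}a(y)\ \rd y-\frac{E_Rx^2}2\psi_R(2x)\,,
\]
so that $\psi_R(2x)\ge x\psi_R(x)/(4\ell(x))$. Since $x/\ell(x)\to\infty$, iteration shows that $\ln\Psi_R\ge n\ln\varrho-C(n)$ for every $n$, uniformly in such $R$. Thus $\Lambda(t)/\ln t\to\infty$.
\end{proof}

Note that $\Lambda$ is subadditive and that $t\mapsto\Lambda(t)/t$ is non-increasing.

\subsection{Upper Bound}

We choose $\varepsilon\in(0,1)$ and $\theta,\eta,q>0$ such that
\begin{equation}\label{par}
2^\eta K_\varepsilon^\theta\,(1-\delta_{q+1})\le1-\theta-\eta\,,\qquad\theta+\eta<1\,.
\end{equation}
This is always possible with $q=1$ and small $\theta,\eta$. If $\delta_m\to1$, then $\theta(1-\varepsilon)$ can be made arbitrarily close to $1$ by taking $q$ large.

The following estimate is the key step. We split the paths according to their maximal size and use a different Lyapunov function for each value of the maximum.

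\begin{proposition}\label{Prop52}
Assume \eqref{par}. For every sufficiently large integer $r$, there are $c,C>0$ such that
\[
\PP_{r+1}(\tau_r>t)\le C(1+t)e^{-\theta(1-\varepsilon)\Lambda(t)}+Ce^{-ct}\,,\qquad t\ge0\,.
\]
\end{proposition}

\begin{proof}
Put $N:=(q+1)/(1-\theta-\eta)$ and $A:=N^2/\eta$. By \eqref{Sub} and \eqref{E0}, all large $r$ satisfy $E_r\le1$ and $\sup_{x\ge r}(\ell(x)/x)^2\le1/(8A)$. Let $n\ge r+1$ be an integer, $R:=n+1$, and $\lambda:=(1-\varepsilon)E_R$. The constants below do not depend on $n$.

\medskip

{\bf Step~1: Lyapunov functions.} Let $\chi_0$ be given by Lemma~\ref{Lem23} on $(r,R)$ with $g(x)=x^{-2}$, and extend it by zero. The function $\chi:=1+2A\chi_0$ satisfies $1\le\chi\le2$ and
\[
\chi''\le a\chi-\frac{2A}{x^2}\le\Big(a-\frac A{x^2}\Big)\chi\quad\text{on }(r,R)\,.
\]
Let $u$ be either of the functions $w$ and $\psi$ in Lemma~\ref{Lem25}, and set
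\[
V_u(x):=x^qu(x)^\theta\chi(x)^\eta\,.
\]
Then $xV_u=u^\theta\chi^\eta(x^N)^{1-\theta-\eta}$ is a weighted geometric mean. For such a mean $W=\prod_iu_i^{\theta_i}$, Jensen's inequality gives $W''/W\le\sum_i\theta_iu_i''/u_i$. Consequently, on $(r,R)$,
\[
\frac{(xV_u)''}{xV_u}\le\theta(a-\lambda)+\eta\Big(a-\frac A{x^2}\Big)+\frac{N^2}{x^2}=(\theta+\eta)a-\theta\lambda\,.
\]
For $z<x$, Lemma~\ref{Lem25} gives $V_u(z)\le2^\eta K_\varepsilon^\theta(z/x)^qV_u(x)$. By \eqref{kq} and \eqref{par}, the jump part of $\G V_u$ is therefore at most $-(\theta+\eta)aV_u$. We conclude that
\begin{equation}\label{Lya}
\G V_u\le-\theta\lambda V_u\quad\text{on }(r,R)\,.
\end{equation}

\medskip

{\bf Step~2: Paths with a given maximum.} By \eqref{Lya}, $e^{\theta\lambda t}V_u(Y_t)$ is a nonnegative supermartingale up to $\tau_r\wedge T_R$. Taking $u=\psi$ and then $u=w$, we obtain
\[
\E_{r+1}\big[e^{\theta\lambda T_n};\ T_n<\tau_r\big]\le\frac C{n^q\psi(n)^\theta}\,,\qquad\PP_n(\tau_r\wedge T_R>s)\le Cn^qe^{-\theta\lambda s}\,.
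\]
In the first bound we used that $\psi(r+1)$ is bounded uniformly in $\lambda\in[0,1]$. Lemmas~\ref{Lem24} and~\ref{Lem25} give
\[
K_\varepsilon\psi(n)\ge\max_{[0,n]}\psi\ge\max_{[0,n]}\psi_R\ge\Psi_R/4\,.
\]
The strong Markov property at $T_n$ now yields
\[
\PP_{r+1}\big(T_n\le t<\tau_r\wedge T_{n+1}\big)\le C\Psi_R^{-\theta}e^{-\theta(1-\varepsilon)tE_R}\le Ce^{-\theta(1-\varepsilon)\Lambda(t)}\,.
\]
We sum over $r+1\le n\le r+1+t$. On the remaining event, $\beta$ exceeds $r+1+t$ before time $t$, which has probability at most $Ce^{-ct}$.
\end{proof}

To pass from return times to $d$, we use the Banach algebra method of renewal theory, as in \cite{Gru83}. We need the following theorem of Gelfand, see \cite[Section~4.4]{GLS90}. Let $\varpi=e^g$, where $g\ge0$ is concave on $[0,\infty)$ and $g(t)/t\to0$. Let $k,h\in L_1(\varpi):=L_1((0,\infty),\varpi\,\rd t)$, and assume that the Laplace transform of $k$ satisfies $1+\hat k(z)\ne0$ for $\mathrm{Re}\,z\ge0$. Then the locally integrable solution to $v+k*v=h$ lies in $L_1(\varpi)$.

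\begin{proposition}\label{Prop53}
Assume \eqref{par}, let $0<\rho<\theta(1-\varepsilon)$, and let $\phi^{in}$ be localized. Then $d(t)\le Ce^{-\rho\Lambda(t)}$ for $t\ge0$.
\end{proposition}

\begin{proof}
Take $r$ as in Proposition~\ref{Prop52} and such that $\nu=x\phi^{in}\rd x$ is carried by $(0,r]$. Let $p$ and $p_0$ be the densities of $\zeta$ under $\PP_{r+1}$ and $\PP_\nu$, respectively. Set
\[
F(t):=\int_t^\infty p\,,\qquad F_0(t):=\int_t^\infty p_0\,,\qquad\bar F(t):=\int_t^\infty F\,,\qquad\varpi:=e^{\rho\Lambda}\,.
\]
Proposition~\ref{Prop52}, Lemma~\ref{Lem22}~(a), Lemma~\ref{Lem51}, and the subadditivity of $\Lambda$ show that $(1+\zeta)^2\varpi(\zeta)$ is integrable under both laws. Hence $p$, $p_0$, $F$, $F_0$, and $\bar F$ belong to $L_1(\varpi)$.

Let $u:=\sum_{n\ge0}p_0*p^{*n}$ be the renewal density and $v:=u-1/\mathfrak{m}$. Decomposing at the last regeneration before $t$ and using \eqref{mu}, we find
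\begin{equation}\label{ren}
\nu P_t-\mu=\PP_\nu(Y_t\in\cdot\,,\ \zeta>t)+\int_0^tv(s)Q_{t-s}\ \rd s-\frac1{\mathfrak{m}}\int_t^\infty Q_s\ \rd s\,.
\end{equation}
Taking the total mass in \eqref{ren} gives $F*v=\bar F/\mathfrak{m}-F_0$. The renewal equation gives $v-p*v=p_0-F/\mathfrak{m}$. Adding the two identities, we get
\[
v+(F-p)*v=p_0-F_0+\frac{\bar F-F}{\mathfrak{m}}\,.
\]
The symbol is $1+\hat F(z)-\hat p(z)=(1+z)(1-\hat p(z))/z$. It equals $\mathfrak{m}$ at $z=0$. It does not vanish elsewhere in the closed right half-plane, because $|\hat p(z)|<1$ there. Thus $v\in L_1(\varpi)$.

By \eqref{ren}, $d\le F_0+|v|*F+\bar F/\mathfrak{m}$, so that $d\in L_1(\varpi)$. Finally, $d$ is non-increasing since $U(t)$ is a contraction on $X_1$. Therefore $d(t)\int_{t-1}^t\varpi\le C$ for $t\ge1$, which implies the claim.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
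Proposition~\ref{Prop53} shows that the lower limit in \eqref{linf} is positive, and that it is at least $1$ if $\delta_m\to1$. The remaining assertions follow from Proposition~\ref{Prop41} with $\sigma=\alpha\Lambda(T)/T$ for suitable constants $\alpha>0$. Observe that $\sigma\to0$ as $T\to\infty$, and that $\sigma t\le\alpha\Lambda(t)$ for $t\le T$. Also, $e^{-\rho\Lambda}$ is integrable for every $\rho>0$.

\medskip

{\bf Step~1: Behavior of $S$.} Since $S$ and $\Lambda$ do not depend on $b$, we may take $b(x,y)=2/y$ in this step. For $\alpha\in(0,1)$, Proposition~\ref{Prop53} bounds $\int_0^Te^{\sigma t}d(t)\,\rd t$ uniformly in $T$. Hence $S(T)^{1+\varepsilon}\le C_\varepsilon e^{-\alpha\Lambda(T)}$ for each $\varepsilon\in(0,1]$ and large $T$. Together with Lemma~\ref{Lem51}, this gives $-\ln S\sim\Lambda$.

\medskip

{\bf Step~2: The lower limit is at most $1$.} Otherwise, $d\le Ce^{-(1+2\rho)\Lambda}$ for some $\rho\in(0,1)$. With $\alpha=1+\rho$ and $\varepsilon=\rho/2$, we obtain
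\begin{equation}\label{con}
S(T)^{1+\rho/2}\le Ce^{-(1+\rho)\Lambda(T)}
\end{equation}
for large $T$. This contradicts Lemma~\ref{Lem51}.

\medskip

{\bf Step~3: The full limit.} Assume $\delta_m\to1$ and \eqref{dbl}. By concavity and \eqref{dbl}, there is $c_0>0$ such that the right derivative of $\Lambda$ satisfies
\begin{equation}\label{str}
t\Lambda'(t)\le2\big[\Lambda(t)-\Lambda(t/2)\big]\le(1-c_0)\Lambda(t)\qquad\text{for large }t\,.
\end{equation}
Suppose that $d(t_j)\le e^{-(1+3\xi)\Lambda(t_j)}$ for some $\xi\in(0,1)$ and a sequence $t_j\to\infty$. Put $T:=(1+\xi)t_j$. By \eqref{str} and concavity, there is $\rho\in(0,\xi/2)$ such that
\[
\frac{\Lambda(t_j)}{t_j}\ge(1+2\rho)\frac{\Lambda(T)}T\qquad\text{for large }j\,.
\]
Take $\alpha=1+\rho$. For $t\le t_j$, we have $\sigma t\le\frac{1+\rho}{1+2\rho}\Lambda(t)$, so Proposition~\ref{Prop53} bounds $\int_0^{t_j}e^{\sigma t}d(t)\,\rd t$ uniformly in $j$. For $t_j\le t\le T$, we have
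\[
\sigma t\le(1+\rho)(1+\xi)\Lambda(t_j)\le(1+2\xi)\Lambda(t_j)\,,\qquad d(t)\le d(t_j)\,.
\]
The integral over $(t_j,T)$ is thus at most $Te^{-\xi\Lambda(t_j)}$, which tends to zero. Proposition~\ref{Prop41} gives \eqref{con} for large $j$, again a contradiction. Hence $-\ln d\sim\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Power Law Rates}\label{Sec6}
%%%%%%%%%%%%%%%%

We now assume \eqref{SS} and $a(x)\sim\mathfrak{a}x^\gamma$. Corollary~\ref{Cor3}~(a) is a particular case of Theorem~\ref{Thm1}~(b).

\begin{proof}[Proof of Corollary~\ref{Cor3}~(b)]
Here $\ell(x)\sim\mathfrak{a}^{-1/2}x^{|\gamma|/2}$, so \eqref{Sub} holds. It remains to compute $\Lambda$.

We first note that $E_R\sim\mathfrak{a}R^\gamma$. The upper bound follows by testing with functions supported in $((1-\epsilon)R,R)$, since $R^{-2}=o(R^\gamma)$. For the lower bound, we use $a\ge(1-\epsilon)\mathfrak{a}R^\gamma$ on $(x_\epsilon,R)$ and Hardy's inequality on $(0,x_\epsilon)$.

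Next, $p:=\psi_R'/\psi_R$ solves $p'=a-E_R-p^2$. By comparison,
\begin{equation}\label{pb}
p(x)\le C\big(x^{-1}+x^{\gamma/2}\big)\,,\qquad0<x<R\,,
\end{equation}
with $C$ independent of $R$. For fixed $s_1<1$ and large $R$, we also have $p\ge0$ on $(0,s_1R]$. Indeed, $\psi_R$ is increasing on a large fixed interval by Lemma~\ref{Lem24}, and it is convex from there up to $s_1R$. Set $N:=\sqrt{\mathfrak{a}}R^{1+\gamma/2}$ and $P(s):=Rp(Rs)/N$. On compact subsets of $(0,1)$, the function $P$ is nonnegative and bounded for large $R$, and
\[
N^{-1}P'=s^\gamma-1-P^2+o(1)\qquad\text{as }R\to\infty\,.
\]
The positive root of the right-hand side attracts all nonnegative values on the scale $1/N$. Hence $P\to\sqrt{s^\gamma-1}$ locally uniformly in $(0,1)$. We integrate, control both ends with \eqref{pb}, and use $\ln R=o(N)$ to obtain
\[
\ln\Psi_R\sim NI\,,\qquad I:=\int_0^1\sqrt{s^\gamma-1}\ \rd s=\frac1{|\gamma|}\mathrm{B}\Big(\frac1{|\gamma|}-\frac12,\frac32\Big)\,.
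\]
Only large $R$ matter in \eqref{Lam} as $t\to\infty$, so that
\[
\Lambda(t)\sim\min_{R>0}\big\{\mathfrak{a}tR^\gamma+\sqrt{\mathfrak{a}}\,IR^{1+\gamma/2}\big\}\,.
\]
The minimum equals $\frac{2-\gamma}{2+\gamma}\mathfrak{a}tR^\gamma$ and is attained at
\[
R^{1-\gamma/2}=\frac{\sqrt{\mathfrak{a}}\,t}k\,,\qquad k:=\frac{(2+\gamma)I}{2|\gamma|}=\frac{\sqrt\pi\,\Gamma(\frac1{|\gamma|}+\frac12)}{2\,\Gamma(\frac1{|\gamma|})}\,.
\]
In particular, \eqref{dbl} holds, and Theorem~\ref{Thm2}~(b) gives the result.
\end{proof}

The last two cases rest on the identity
\begin{equation}\label{Gq}
\G x^q=\big[q(q+1)-\delta_{q+1}x^2a(x)\big]x^{q-2}\,,\qquad q>0\,.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{Cor3}~(c)]
The function $q\mapsto q(q+1)-\mathfrak{a}\delta_{q+1}$ is strictly convex on $[0,\infty)$, with $\delta_1=0$. It vanishes at $0$, is negative at $2$, and tends to infinity. It thus has a single positive root $q_*>2$. By \eqref{Gq}, $\G x^2\le-c$ on $(r,\infty)$ for large $r$. Hence $\E_{r+1}[\tau_r]<\infty$, and a stationary solution exists.

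For $q\in(2,q_*)$, the function $V:=1+x^q$ satisfies $\G V\le-cV^{1-2/q}+C\mathbf{1}_{(0,r]}$ for some $r$. By Lemma~\ref{Lem22}~(a), $(0,r]$ is a small set and $P_1$ is irreducible. Under these conditions, \cite[Section~3]{DFG09} bounds the total variation norm of $P_t(x,\cdot)-\mu$ by $CV(x)t^{1-q/2}$. This gives the upper bound on $d$.

For $q>q_*$ and large $r$, we have $\G x^q\ge0$ on $(r,\infty)$. Optional stopping gives $\PP_{r+1}(T_R<\tau_r)\ge cR^{-q}$ for $R>r+1$. Starting from a large $R$, the process stays in $(R/2,2R)$ without jumping during a time $R^2$ with probability bounded below, since $a\le CR^{-2}$ there. By \eqref{mu}, $\mu((R/2,\infty))\ge cR^{2-q}$. Choose $R=t^{1/2+\epsilon}$ with $\epsilon>0$. Then $\PP_\nu(Y_t>R/2)\le\PP_\nu(\beta_t>R/2)$ decays faster than any power of $t$. Thus $d(t)\ge ct^{(2-q)(1/2+\epsilon)}$ for large $t$. We conclude by letting $q\to q_*$ and $\epsilon\to0$.
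\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor3}~(d)]
By \eqref{Gq}, $\G x^2\ge0$ on $(r,\infty)$ for large $r$. Suppose that $\E_{r+1}[\tau_r]<\infty$. The Burkholder--Davis--Gundy inequality shows that $\sup_{t\le\tau_r}\beta_t^2$ is integrable. Since $Y\le\beta$, the local submartingale $Y^2_{t\wedge\tau_r}$ is dominated by an integrable variable. Therefore $(r+1)^2\le\E_{r+1}[Y_{\tau_r}^2]\le r^2$, which is absurd. By Proposition~\ref{Prop31}, there is no stationary solution.
\end{proof}

\end{document}
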